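\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title[Optimal rates for Robin problems]{Optimal convergence rates in periodic homogenization of Robin boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Key words and phrases:} Homogenization; Robin boundary condition; Convergence rates; Oscillatory integrals.}

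\begin{abstract}
We determine the $L^2$ convergence rate for periodic elliptic systems with an oscillating Robin coefficient $b(x/\e)$. For smooth strictly convex domains in $\R^d$ and $b\in C^{0,\alpha}$, the optimal rate is $\e^{\min\{1,(d-1)/2,(d-1)\alpha\}}$, with a necessary factor $|\ln\e|$ when $d\le3$ and $\alpha=1/2$. In particular, the rate is $O(\e)$ in every dimension $d\ge3$ if $b$ is smooth. In that case we also obtain the rate $O(\e)$ without any curvature assumption, for almost every rotation of an arbitrary $C^{1,1}$ domain. Only the $H^2$ norm of the homogenized solution enters the estimates.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the rate of homogenization, in a bounded $C^{1,1}$ domain $\Omega\subset\R^d$ with $d\ge2$, of the Robin problem
\begin{equation}\label{Robin}
\left\{
\begin{aligned}
-\mathrm{div}\big(A(x/\e)\nabla u_\e\big)&=F &\quad&\text{in }\Omega,\\
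\frac{\partial u_\e}{\partial\nu_\e}+b(x/\e)u_\e&=g &&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Here $0<\e\le1/2$, $u_\e$ takes values in $\R^m$, $\partial/\partial\nu_\e$ is the conormal derivative, and $F$, $g$ are square integrable. The coefficients are real Borel functions, subject throughout to the following hypotheses.
\begin{itemize}
\item Ellipticity and boundedness: for some $\mu>0$ and all $y\in\R^d$, $\xi\in\R^{m\times d}$, $\eta\in\R^m$,
\begin{equation}\label{cond.ell}
A(y)\xi\cdot\xi\ge\mu|\xi|^2,\qquad b(y)\eta\cdot\eta\ge\mu|\eta|^2,\qquad |A(y)|+|b(y)|\le\mu^{-1}.
\end{equation}
\item Periodicity: for all $y\in\R^d$ and $z\in\Z^d$,
\begin{equation}\label{cond.per}
A(y+z)=A(y),\qquad b(y+z)=b(y).
\end{equation}
\end{itemize}
Let $\widehat A$ be the homogenized matrix and $\bar b=\int_{\T^d}b$. The effective problem is
\begin{equation}\label{Robin0}
\left\{
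\begin{aligned}
-\mathrm{div}\big(\widehat A\nabla u_0\big)&=F &\quad&\text{in }\Omega,\\
\frac{\partial u_0}{\partial\nu_0}+\bar b\,u_0&=g &&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Set
\[
\cB_\e(u,\varphi)=\int_\Omega A(x/\e)\nabla u\cdot\nabla\varphi+\int_{\partial\Omega}b(x/\e)u\cdot\varphi,
\]
and define $\cB_0$ likewise with $\widehat A$ and $\bar b$. These forms are uniformly bounded and coercive on $H^1(\Omega;\R^m)$, and the weak solutions satisfy $\cB_\e(u_\e,\cdot)=\cB_0(u_0,\cdot)$.

J. Geng and J. Zhuge \cite{GZ} proved that $u_\e\to u_0$ if $b$ is continuous and the normal to $\partial\Omega$ is irrational almost everywhere. We have two aims: (i) to find the exact rate of this convergence in strictly convex domains; (ii) to remove the convexity assumption.

\subsection{Strictly convex domains}
For the Dirichlet and Neumann problems in $C^{1,1}$ domains, the sharp estimate
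\begin{equation}\label{est.goal}
\norm{u_\e-u_0}_{L^2(\Omega)}\le C\e\norm{u_0}_{H^2(\Omega)}
\end{equation}
is known; see \cite{Sus1,Sus2,SZ17,ShenBook}. For \eqref{Robin}, suppose that $b$ is smooth and that $\Omega$ is smooth and strictly convex, meaning that all principal curvatures are positive. Then \cite[Theorem 1.3]{GZ} gives, for each $\sigma>0$, the rates
\[
\e^{\frac78-\sigma}\quad(d=3),\qquad \e^{1-\sigma}\quad(d=4),\qquad \e^{\frac34+\frac{3}{4(d-1)}-\sigma}\quad(d\ge5),
\]
with norms of $u_0$ stronger than that of $H^2$. We are not aware of a later improvement. A related Steklov eigenvalue problem is treated in \cite{Salort}, where the rate in the linear case is $\e^{1/2-\sigma}$.

We show that \eqref{est.goal} holds for all $d\ge3$, and we find how much regularity of $b$ it requires. Let $\osc_hb(y)$ be the supremum of $|b(y')-b(y'')|$ over $y',y''$ in the open ball $B(y,h)$. We assume that, for some $\alpha\in(0,1]$,
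\begin{equation}\label{cond.osc}
\norm{\osc_hb}_{L^{p_0}(\T^d)}\le Lh^\alpha\quad\text{for all }h>0,\qquad p_0=\max\Big\{2,\frac{2(d-1)}3\Big\}.
\end{equation}
Every $b\in C^{0,\alpha}(\T^d)$ satisfies \eqref{cond.osc}. Define
\begin{equation}\label{def.rho}
\rho_\alpha(\e)=
\begin{cases}
\e^{\frac{d-1}2}|\ln\e| &\text{if } d\le3\text{ and }\alpha=\frac12,\\[2pt]
\e^{\min\{1,\,\frac{d-1}2,\,(d-1)\alpha\}} &\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}\label{thm.convex}
Let $d\ge2$ and let $\Omega$ be smooth and strictly convex. Assume \eqref{cond.ell}, \eqref{cond.per} and \eqref{cond.osc}. If $u_0\in H^2(\Omega;\R^m)$, then
\begin{equation}\label{est.main}
\norm{u_\e-u_0}_{L^2(\Omega)}\le C\rho_\alpha(\e)\norm{u_0}_{H^2(\Omega)},
\end{equation}
where $C$ depends only on $d,m,\mu,\alpha,L$ and $\Omega$. In particular, \eqref{est.goal} holds if $d=3$ and $\alpha>\frac12$, or if $d\ge4$ and $\alpha\ge\frac1{d-1}$.
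\end{theorem}

Discontinuous coefficients are allowed. A composite with finitely many phases and Lipschitz interfaces satisfies \eqref{cond.osc} with $\alpha=1/p_0$. For it we obtain the rate $\e$ if $d\ge4$, and $\e|\ln\e|$ if $d=3$.

The function $\rho_\alpha$ cannot be improved for any $d$ and $\alpha$, even for the Laplacian in a ball.

\begin{theorem}\label{thm.sharp}
Let $\Omega$ be the unit ball in $\R^d$, $d\ge2$. Let $m=1$, $A=I$, $F=0$ and $g=1$, so that $u_0=1$ whenever $\bar b=1$.

(i) If $b(y)=1+\frac12\sin(2\pi y_1)$, then $\norm{u_\e-u_0}_{L^2(\Omega)}\ge c\e$ for some $c>0$ and all small $\e$.

(ii) Let $0<\alpha\le1$, and let $\gamma(\e)>0$ satisfy $\gamma(\e)=o(\rho_\alpha(\e))$ as $\e\to0$. Then there is $b\in C^{0,\alpha}(\T^d)$, with $|b-1|\le\frac12$ and $\bar b=1$, such that
\[
\limsup_{\e\to0}\ \gamma(\e)^{-1}\norm{u_\e-u_0}_{L^2(\Omega)}=\infty.
\]
\end{theorem}

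As in \cite{GZ}, the proof of Theorem \ref{thm.convex} uses the first-order expansion and the duality argument of \cite{Sus1,Sus2,SZ17}. The issue is then to estimate
\begin{equation}\label{eq.osc}
\int_{\partial\Omega}f(x/\e)\,u\,v\,d\sigma,
\end{equation}
where $f$ is an entry of $b-\bar b$. In \cite{GZ} this is done by interpolating $L^p$ bounds for a Neumann problem studied by H. Aleksanyan, H. Shahgholian and P. Sj\"olin \cite{ASS}. We instead estimate $f(x/\e)$ directly in the Besov space $B^{-1}_{p,\infty}(\partial\Omega)$. A bound $\delta$ in this space makes \eqref{eq.osc} of size $\delta$ on $H^2(\Omega)\times H^2(\Omega)$ and of size $\delta^{1/2}$ on $H^2(\Omega)\times H^1(\Omega)$. The duality argument squares the second quantity, so nothing is lost. For the use of multiplier norms with lower-order coefficients inside the domain, see D. Borisov \cite{Borisov}.

\subsection{General domains}
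Quantitative results for periodically oscillating boundary conditions usually require strict convexity \cite{GM,ASS,AKMP,SZ18}, finite type \cite{Zhuge}, or flat faces with Diophantine normals \cite{ASS3}. Some restriction is unavoidable. If $\partial\Omega$ contains an open piece of $\{x_1=0\}$ and $b=b(y_1)$, then the Robin coefficient on that piece equals $b(0)$ for every $\e$, and \eqref{Robin0} is in general the wrong limit. The next theorem shows that a generic orientation relative to the lattice is all that is needed.

\begin{theorem}\label{thm.general}
Let $\Omega_0\subset\R^d$ be any bounded $C^{1,1}$ domain. For almost every $R\in SO(d)$, the domain $\Omega=R\Omega_0$ has the following property. For all $A$ and $b$ satisfying \eqref{cond.ell} and \eqref{cond.per} with $b\in C^\infty(\T^d)$, there is $C=C(\mu,b,\Omega)$ such that
\[
\norm{u_\e-u_0}_{L^2(\Omega)}\le
\begin{cases}
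C\e\norm{u_0}_{H^2(\Omega)}&\text{if }d\ge3,\\
C\e^{1/2}\norm{u_0}_{H^2(\Omega)}&\text{if }d=2.
\end{cases}
\]
\end{theorem}

The proof rests on a weak-type estimate for a maximal oscillatory integral, viewed as a function of the direction of oscillation. Maximal functions of this kind were studied for convex bodies by B. Randol \cite{Randol} and I. Svensson \cite{Svensson}, and the use of a generic rotation is familiar from lattice point problems. For averaged Fourier decay without curvature, see \cite{BHI,IMM}. The delicate case is $d=3$, where integration by parts loses a logarithm and the boundary is too rough for stationary phase. We remove the logarithm with a square function estimate.

The proof of Theorem \ref{thm.general} uses $\sum_k|k|^{d+1}|\widehat b(k)|<\infty$. We do not determine the least regularity of $b$ needed in general domains.

\subsection{Organization of the paper}
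Sections 2 and 3 contain the Besov estimates for strictly convex and for general domains, respectively. Theorems \ref{thm.convex} and \ref{thm.general} are deduced in Section 4, and Theorem \ref{thm.sharp} is proved in Section 5.

\section{A Quantitative Equidistribution Theorem}

In this section we estimate a periodic function on a strictly convex surface in a norm of negative order. Throughout the paper,
\[
n=d-1,\qquad N=\max\{n,3\},
\]
so that $p_0=2N/3$. Fourier transforms use the kernel $e^{-2\pi ix\cdot\xi}$.

For a $C^{1,1}$ domain $\Omega$ we fix finitely many \emph{charts} $X(x)=O(x,\phi(x))$, $x\in\R^n$. Here $O$ is orthogonal, $\phi\in C^{1,1}(\R^n)$ has compact support, and $X$ parametrizes a piece of $\partial\Omega$ near the closure of $2B$, for some open ball $B\subset\R^n$. A partition of unity gives Lipschitz functions $a\ge0$, compactly supported in $B$, such that
\begin{equation}\label{eq.charts}
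\int_{\partial\Omega}v\,d\sigma=\sum_{\text{charts}}\int_{\R^n}a(x)\,v(X(x))\,dx
\end{equation}
for all integrable $v$. If $\Omega$ is smooth, we take $\phi$ and $a$ smooth. For a function $f$ on $\T^d$, put
\[
T_\e f(x)=a(x)f(X(x)/\e).
\]

Let $\theta$ be a smooth real radial function, on $\R^n$ or on $\R^d$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. On $\R^n$, let $\Delta_0$ be the Fourier multiplier with symbol $\theta(\xi)$, and let $\Delta_j$, $j\ge1$, have symbol $\theta(2^{-j}\xi)-\theta(2^{1-j}\xi)$. The norm of $B^{-1}_{p,\infty}(\R^n)$ is
\[
[G]_p=\sup_{j\ge0}2^{-j}\norm{\Delta_jG}_{L^p(\R^n)}.
\]
On $\T^d$, let $\Pi_K$ be the multiplier with symbol $\theta(k/K)$. These operators are uniformly bounded on every $L^p(\T^d)$.

\begin{theorem}\label{thm.equi}
Let $\Omega$ be smooth and strictly convex. Let $f$ be a bounded Borel function on $\T^d$, with mean zero, that satisfies \eqref{cond.osc}. Then $[T_\e f]_{p_0}\le C\rho_\alpha(\e)$ in each chart.
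\end{theorem}

We first treat trigonometric polynomials. Such a polynomial has \emph{degree at most $K$} if its frequencies satisfy $|k|\le K$.

\begin{lemma}\label{lem.poly}
Let $\Omega$ be smooth and strictly convex, $0<t\le\frac12$ and $2\le p\le\infty$. Let $\Psi\in L^1(\R^n)$ have Fourier transform supported in $\{|\xi|\le t/\e\}$. If $P$ has degree at most $K$, where $K\ge1$, and mean $\bar P$, then
\[
\norm{\Psi*T_\e(P-\bar P)}_{L^p(\R^n)}\le C\norm{\Psi}_{L^1}(Kt^n)^{1/p}\norm{P}_{L^p(\T^d)}.
\]
\end{lemma}

\begin{proof}
Since the Gaussian curvature does not vanish, \cite[Chapter VIII, \S3, Theorem 1]{Stein} gives
\[
\Big|\int_{\R^n}a(x)e^{2\pi iz\cdot X(x)}dx\Big|\le C|z|^{-n/2},\qquad z\in\R^d.
\]
Note that $\xi\cdot x=O(\xi,0)\cdot X(x)$. If $k\in\Z^d\setminus\{0\}$ and $|\xi|\le1/(2\e)$, then $z=k/\e-O(\xi,0)$ satisfies $|z|\ge|k|/(2\e)$. Hence, for smooth $h$ with mean zero,
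\begin{equation}\label{est.FT}
|\widehat{T_\e h}(\xi)|\le C\e^{n/2}\sum_{k\ne0}|k|^{-n/2}|\widehat h(k)|\qquad\text{for }|\xi|\le\frac1{2\e}.
\end{equation}

Consider the linear operator $h\mapsto\Psi*T_\e(\Pi_Kh-\bar h)$. Its norm from $L^\infty(\T^d)$ to $L^\infty(\R^n)$ is at most $C\norm\Psi_{L^1}$. We have $\sum_{0<|k|\le2K}|k|^{-n}\le CK$. So by \eqref{est.FT}, the Cauchy--Schwarz inequality and Plancherel's theorem, its norm from $L^2(\T^d)$ to $L^2(\R^n)$ is at most
\[
C\norm\Psi_{L^1}(t/\e)^{n/2}\e^{n/2}K^{1/2}=C\norm\Psi_{L^1}(Kt^n)^{1/2}.
\]
Now apply the Riesz--Thorin theorem and use $\Pi_KP=P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.equi}]
Write $p=p_0$. We control the high frequencies of $f$ by a polynomial majorant, as in the classical proofs of the Erd\H{o}s--Tur\'an inequality.

{\bf Step 1: Majorants.}
Let $\Gamma\ge0$ be a Schwartz function with $\int_{|z|<1}\Gamma=1$ whose Fourier transform is supported in the unit ball. Since $\widehat\theta$ is a Schwartz function with integral one, at every $y$ we have
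\begin{align*}
|f(y)-\Pi_Kf(y)|&\le\int_{\R^d}|\widehat\theta(z)|\,|f(y)-f(y-z/K)|\,dz\\
&\le C\sum_{i\ge0}4^{-i}\osc_{2^i/K}f(y).
\end{align*}
Also $\osc_hf(y)\le\osc_{2h}f(y-z)$ if $|z|<h$. Therefore $|f-\Pi_Kf|\le P_K$ everywhere, where
\[
P_K(y)=C\sum_{i\ge0}4^{-i}\int_{\R^d}\Gamma(z)\osc_{2^{i+1}/K}f(y-z/K)\,dz.
\]
This is a trigonometric polynomial of degree at most $K$. By \eqref{cond.osc},
\begin{equation}\label{est.PK}
\norm{f-\Pi_Kf}_{L^p(\T^d)}\le\norm{P_K}_{L^p(\T^d)}\le CK^{-\alpha}.
\end{equation}

On $\R^n$, let $\Psi$ be the convolution of $(1+|x|)^{-n-1}$ with the $n$-dimensional analogue of $\Gamma$, and put $\Psi_j(x)=2^{jn}\Psi(2^jx)$. Then $\Psi\in L^1$ and $\Psi\ge c(1+|x|)^{-n-1}$. Thus the kernel of $\Delta_j$ is bounded in modulus by $C\Psi_j$. Both this kernel and $\Psi_j$ have Fourier transform supported in $\{|\xi|\le2^{j+1}\}$.

{\bf Step 2: Summation over frequencies.}
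Fix $j$ and let $t=2^{j+1}\e$. If $t>\frac12$, then
\[
2^{-j}\norm{\Delta_jT_\e f}_{L^p}\le C2^{-j}\le C\e\le C\rho_\alpha(\e).
\]
Assume $t\le\frac12$, and let $K_0$ be the power of two with $t^{-n}\le K_0<2t^{-n}$. With $K$ running over powers of two, write
\[
f=\Pi_1f+\sum_{2\le K\le K_0}(\Pi_K-\Pi_{K/2})f+(f-\Pi_{K_0}f).
\]
For the last term, Step 1 and Lemma \ref{lem.poly} give
\begin{align*}
\norm{\Delta_jT_\e(f-\Pi_{K_0}f)}_{L^p}&\le C\norm{\Psi_j*T_\e P_{K_0}}_{L^p}\\
&\le C\bar P_{K_0}+C(K_0t^n)^{1/p}\norm{P_{K_0}}_{L^p}\le CK_0^{-\alpha}.
\end{align*}
The other terms are polynomials with mean zero, to which we apply Lemma \ref{lem.poly} and \eqref{est.PK}. Since $K_0t^n\ge1$, the result is
\[
\norm{\Delta_jT_\e f}_{L^p}\le Ct^{n/p}\sum_{1\le K\le K_0}K^{\frac1p-\alpha}\le
\begin{cases}
Ct^{n\alpha}&\text{if }\alpha<1/p,\\
Ct^{n/p}|\ln t|&\text{if }\alpha=1/p,\\
Ct^{n/p}&\text{if }\alpha>1/p.
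\end{cases}
\]
We have $p=2$ if $d\le3$, and $n/p=3/2$ if $d\ge4$. So the right-hand side is at most $C\rho_\alpha(t)$ in every case. Finally, $\rho_\alpha(t)/t$ is nonincreasing on $(0,\frac12]$, and hence $\rho_\alpha(t)\le2^{j+1}\rho_\alpha(\e)$.
\end{proof}

\section{Oscillatory Integrals without Curvature}

In this section $\Omega$ is any bounded $C^{1,1}$ domain. Let
\[
\kappa=\min\{1,n/2\},\qquad p_1=5N/9,\qquad q=p_1/(p_1-1).
\]
Given a chart $X$ and $\omega\in\mathbb S^{d-1}$, define
\[
\cM(\omega)=\sup_{\lambda>0}\ \sup_v\ \lambda^\kappa\Big|\int_{\R^n}e^{i\lambda\omega\cdot X(x)}v(x)\,dx\Big|,
\]
where $v$ ranges over the unit ball of $W^{1,q}_0(B)$. The function $\cM$ is lower semicontinuous.

\begin{theorem}\label{thm.max}
For every $t>0$, the set $\{\omega\in\mathbb S^{d-1}:\cM(\omega)>t\}$ has surface measure at most $C/t$.
\end{theorem}

\begin{lemma}\label{lem.ibp}
Let $\psi$ be a real function on $\R^n$ with Lipschitz gradient, let $\lambda>0$, and put $V=(\lambda^{-1}+|\nabla\psi|^2)^{-1/2}$. For compactly supported $v\in W^{1,1}(\R^n)$,
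\[
\Big|\int e^{i\lambda\psi}v\Big|\le\frac C\lambda\int\big(V|\nabla v|+V^2|v|\big),
\]
where $C$ depends only on $n$ and $\norm{\nabla^2\psi}_{L^\infty}$.
\end{lemma}

\begin{proof}
Write $e^{i\lambda\psi}=\lambda^{-1}V^2\big(e^{i\lambda\psi}-i\nabla\psi\cdot\nabla e^{i\lambda\psi}\big)$ and integrate by parts. Then use $V^2|\nabla\psi|\le V$ and $|\mathrm{div}(V^2\nabla\psi)|\le CV^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.max}]
{\bf Step 1: Reduction.}
We may take $O=I$, so that $\omega\cdot X=\omega'\cdot x+\omega_d\phi(x)$. Bounded values of $\lambda$ contribute a bounded amount to $\cM$. If $|\omega_d|\le c_0$ with $c_0$ small, then $|\nabla(\omega\cdot X)|\ge\frac12$, and Lemma \ref{lem.ibp} gives $\cM(\omega)\le C$.

If $|\omega_d|>c_0$, then $\omega\cdot X=\omega_d\psi$, where
\[
\psi(x)=\phi(x)-y\cdot x,\qquad y=-\omega'/\omega_d.
\]
The map $\omega\mapsto y$ is bi-Lipschitz from each cap $\{\pm\omega_d>c_0\}$ onto a ball. By conjugation we may assume $\omega_d>0$. By rescaling $\phi$, $y$ and $\lambda$ we may assume that $\nabla\phi$ is $1$-Lipschitz.

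Let $B^*$ be the $2$-neighborhood of $B$, and set
\[
H(y)=1+\sup_{t>0}t^{-n}\big|\{x\in B^*:|\nabla\phi(x)-y|\le t\}\big|.
\]
Up to a constant factor, $H-1$ is the Hardy--Littlewood maximal function of a finite measure, namely the image under $\nabla\phi$ of Lebesgue measure on $B^*$. Thus $H-1$ belongs to weak $L^1$. It is therefore enough to find $W\in L^2(\R^n)$ such that
\begin{equation}\label{est.HW}
\Big|\int e^{i\lambda\psi}v\Big|\le C\lambda^{-\kappa}\big(H(y)+W(y)^2\big)
\end{equation}
for all $y$, all $\lambda\ge1$ and all $v$ in the unit ball of $W_0^{1,q}(B)$.

{\bf Step 2: The case $n\ne2$.}
Here we take $W=0$. The weight in Lemma \ref{lem.ibp} satisfies $V\le\lambda^{1/2}$ and $|\{x\in B:V>s\}|\le Hs^{-n}$. If $n=1$, this gives $\int_BV^2\le2H\lambda^{1/2}$. Since $\norm v_{L^\infty}+\norm{v'}_{L^1}\le C$, \eqref{est.HW} follows.

If $n\ge3$, define $r$ by $1/r=1/p_1+1/n$, so that $r=5n/14>1$. Both $p_1$ and $2r$ are less than $n$. Hence $\norm V_{L^{p_1}(B)}+\norm{V^2}_{L^r(B)}\le CH$. Sobolev's inequality gives $\norm v_{L^{r'}}\le C$, and \eqref{est.HW} follows from Lemma \ref{lem.ibp} and H\"older's inequality.

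{\bf Step 3: Decomposition for $n=2$.}
Now $q=5/2$, so $\norm v_{C^{0,1/5}(\R^2)}\le C$. Fix a real $\zeta\in C_0^\infty(B(0,1))$ with $\int\zeta=1$ whose moments of orders one and two vanish, and let $C_0=2+\norm\zeta_{L^1}\ge3$. Fix also $0\le\vartheta\in C_0^\infty(B(0,1))$ whose $\Z^2$-translates sum to one. For dyadic $r\le1$ and $z\in r\Z^2$, put
\[
\vartheta_{r,z}(x)=\vartheta\Big(\frac{x-z}r\Big),\qquad
\Theta_r=\sum_{z\in r\Z^2,\ |\nabla\psi(z)|\le C_0r}\vartheta_{r,z}.
\]
Then $\Theta_r=1$ where $|\nabla\psi|\le(C_0-1)r$, and $\Theta_r=0$ where $|\nabla\psi|>(C_0+1)r$. In particular $\Theta_{2r}\Theta_r=\Theta_r$. If $r_0$ is the dyadic number with $1\le\lambda r_0^2<4$, we obtain
\begin{equation}\label{eq.partition}
1=(1-\Theta_1)+\Theta_{r_0}+\sum_{r_0\le r\le1/2}\Theta_{2r}(1-\Theta_r).
\end{equation}
Insert this in $\int e^{i\lambda\psi}v$. The first term contributes at most $C/\lambda$, by Lemma \ref{lem.ibp}. The second contributes at most $CHr_0^2\le CH/\lambda$.

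To describe the remaining terms, consider the triples $I=(r,z,z')$ with dyadic $r\le\frac12$, $z\in r\Z^2$, $z'\in2r\Z^2$, $|z-z'|<3r$ and $B(z,r)\cap B\ne\emptyset$. We call $r$ the size of $I$, and put
\[
B_I=B(z,r),\qquad\vartheta_I=\vartheta_{r,z}\,\vartheta_{2r,z'}.
\]
These objects do not depend on $y$ or $\lambda$. Say that $I$ is \emph{active} at $y$ if
\[
C_0r<|\nabla\phi(z)-y|\le(2C_0+3)r.
\]
On $B$, the function $\Theta_{2r}(1-\Theta_r)$ is a sum of $\vartheta_I$ over some of the active triples of size $r$. For active $I$ we have $2r\le|\nabla\psi|\le Cr$ on $B_I\subset B^*$. The balls $B_I$ of a given size have bounded overlap, so
\begin{equation}\label{est.count}
\#\{I\text{ active at }y\text{ and of size }r\}\le CH(y).
\end{equation}

For active $I$, we have $|v-v(z)|\le Cr^{1/5}$ on $B_I$ and $\int_{B_I}|\nabla v|\le Cr^{6/5}$. Lemma \ref{lem.ibp} gives
\[
\Big|\int e^{i\lambda\psi}\vartheta_I\,(v-v(z))\Big|\le C\lambda^{-1}r^{1/5}.
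\]
By \eqref{est.count} these errors add up to at most $CH/\lambda$. It remains to prove
\begin{equation}\label{est.J}
\sum_{I\text{ active},\ \lambda r^2\ge1}|J_I|\le C(H+W^2),\qquad\text{where }J_I=\lambda\int e^{i\lambda\psi}\vartheta_I.
\end{equation}

{\bf Step 4: Smoothing the phase.}
Let $\phi_s=\phi*\zeta_s$, where $\zeta_s=s^{-2}\zeta(\cdot/s)$. Then
\[
|\nabla\phi_s-\nabla\phi|\le\norm\zeta_{L^1}s,\qquad|\nabla^{2+\ell}\phi_s|\le C_\ell s^{-\ell}\quad(\ell\ge0).
\]
Moreover $|1-\widehat\zeta(\xi)|\le C\min\{1,|\xi|^3\}$. By Plancherel's theorem, uniformly in $c>0$,
\begin{equation}\label{est.square}
\sum_{s\in\{c2^j:\,j\in\Z\}}s^{-4}\norm{\phi-\phi_s}_{L^2(\R^2)}^2\le C\norm{\nabla^2\phi}_{L^2(\R^2)}^2\le C.
\end{equation}

Let $I$ be active, and let $M\le\lambda r^2<2M$ with $M\ge1$ a power of two. Choose
\[
s=rM^{-7/8},\qquad\psi_s(x)=\phi_s(x)-y\cdot x,\qquad D=\phi-\phi_s,
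\]
and split $J_I=J'+E_{I,M}(\lambda,y)$, where
\[
J'=\lambda\int e^{i\lambda\psi_s}\vartheta_I,\qquad E_{I,M}(\lambda,y)=\lambda\int e^{i\lambda\psi_s}(e^{i\lambda D}-1)\vartheta_I.
\]
By the choice of $C_0$, we have $r\le|\nabla\psi_s|\le Cr$ on $B_I$. There, the derivatives of order $\ell$ of $r\nabla\psi_s/|\nabla\psi_s|^2$ and of $\vartheta_I$ are $O(s^{-\ell})$. Each integration by parts in $J'$ therefore gains a factor $(\lambda rs)^{-1}\le M^{-1/8}$. After sixteen of them,
\begin{equation}\label{est.Jprime}
|J'|\le C\lambda r^2M^{-2}\le CM^{-1}.
\end{equation}

{\bf Step 5: A square function.}
Fix $I$ and $M$, and put $\lambda_0=M/r^2$. Let $E^*_{I,M}(y)$ be the supremum of $|E_{I,M}(\lambda,y)|$ over $\lambda\in[\lambda_0,2\lambda_0]$ if $I$ is active at $y$, and zero otherwise. We claim that
\begin{equation}\label{est.Estar}
\norm{E^*_{I,M}}_{L^2(\R^2)}^2\le CM\lambda_0^2\norm D_{L^2(B_I)}^2=CM^{-1/2}s^{-4}\norm D_{L^2(B_I)}^2.
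\end{equation}

Put $\xi=y-\nabla\phi(z)$. Only $\xi$ in the disc $U=\{|\xi|\le(2C_0+3)r\}$ matter. Let
\[
\Phi(x)=\phi_s(x)-\phi_s(z)-\nabla\phi(z)\cdot(x-z),
\]
so that $|\Phi|\le Cr^2$ on $B_I$. Then $|E_{I,M}(\lambda,y)|=|E(\lambda,\xi)|$, where
\[
E(\lambda,\xi)=\lambda\int e^{-i\lambda\xi\cdot(x-z)}e^{i\lambda\Phi}(e^{i\lambda D}-1)\vartheta_I\,dx.
\]
In two dimensions, Plancherel's theorem says that $\lambda\int e^{-i\lambda\xi\cdot(x-z)}h(x)\,dx$ has norm $2\pi\norm h_{L^2}$ in $L^2(d\xi)$. Hence
\[
\norm{E(\lambda,\cdot)}_{L^2(U)}\le C\lambda_0\norm D_{L^2(B_I)}.
\]
Differentiation in $\lambda$ either introduces one of the factors $\lambda^{-1}$, $-i\xi_l(x_l-z_l)$, $i\Phi$, or replaces $e^{i\lambda D}-1$ by $iDe^{i\lambda D}$. We take $\xi_l=O(r)$ outside the integral, apply Plancherel's theorem to each term, and use $\lambda_0r^2\ge1$. This gives
\[
\norm{\partial_\lambda E(\lambda,\cdot)}_{L^2(U)}\le Cr^2\lambda_0\norm D_{L^2(B_I)}.
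\]
Now \eqref{est.Estar} follows by integrating over $U$ the inequality
\[
\sup_{\lambda_0\le\lambda\le2\lambda_0}|E(\lambda,\xi)|^2\le|E(\lambda_0,\xi)|^2+2\int_{\lambda_0}^{2\lambda_0}|E|\,|\partial_\lambda E|\,d\lambda.
\]

Define $W_M^2=\sum_I(E^*_{I,M})^2$, where the sum is over triples of all sizes. By \eqref{est.Estar}, bounded overlap and \eqref{est.square}, we have $\norm{W_M}_{L^2}\le CM^{-1/4}$. Hence $W=\sum_MW_M$ belongs to $L^2(\R^2)$. It does not depend on $\lambda$ or $v$.

{\bf Step 6: Conclusion.}
For fixed $\lambda$, each $M$ corresponds to at most one size $r$. By \eqref{est.count}, \eqref{est.Jprime} and the Cauchy--Schwarz inequality, the sum in \eqref{est.J} is at most
\[
C\sum_M\big(HM^{-1}+H^{1/2}W_M\big)\le C(H+W^2).
\]
This proves \eqref{est.J}, and with it \eqref{est.HW}.
\end{proof}

For $R\in SO(d)$ we equip $R\Omega$ with the charts $RX$.

\begin{corollary}\label{cor.rot}
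For almost every $R\in SO(d)$ there is $C_R<\infty$ such that, in each chart of $R\Omega$,
\[
[T_\e f]_{p_1}\le C_R\,\e^\kappa\sum_{k\ne0}|k|^{d+1}|\widehat f(k)|
\]
for all $\e$ and all $f\in C^\infty(\T^d)$ with mean zero.
\end{corollary}

\begin{proof}
Under Haar measure, $\omega_k=R^{-1}k/|k|$ is uniformly distributed on the sphere. By Theorem \ref{thm.max}, $\cM(\omega_k)$ is almost surely finite, and it exceeds $|k|^{d+1}$ with probability at most $C|k|^{-d-1}$. The Borel--Cantelli lemma gives, for almost every $R$, the bound $\cM(\omega_k)\le C_R|k|^{d+1}$ for all $k\in\Z^d\setminus\{0\}$ and all charts. For $w\in L^q(\R^n)$,
\[
\int(\Delta_jT_\e f)\,w=\sum_{k\ne0}\widehat f(k)\int e^{2\pi i\e^{-1}|k|\,\omega_k\cdot X}\,a\,\Delta_jw,
\]
and $\norm{a\Delta_jw}_{W^{1,q}}\le C2^j\norm w_{L^q}$. The corollary follows by duality.
\end{proof}

\section{Convergence Rates}

We now turn the Besov estimates into error estimates. In this section $\Omega$ is a bounded $C^{1,1}$ domain and $N/2<p\le N$. Both $p_0$ and $p_1$ lie in this range.

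\begin{lemma}\label{lem.mult}
Let $f$ be a bounded Borel function on $\T^d$ such that $[T_\e f]_p\le\delta$ in each chart. Then
\begin{align}
\Big|\int_{\partial\Omega}f(x/\e)uv\,d\sigma\Big|&\le C\delta\norm u_{H^2(\Omega)}\norm v_{H^2(\Omega)},\label{est.22}\\
\Big|\int_{\partial\Omega}f(x/\e)uv\,d\sigma\Big|&\le C\delta^{1/2}\norm u_{H^2(\Omega)}\norm v_{H^1(\Omega)},\label{est.21}
\end{align}
where $C$ depends only on $p$, $\Omega$ and $\sup|f|$.
\end{lemma}

\begin{proof}
Let $G=T_\e f$. By \eqref{eq.charts}, the trace theorem and density, it suffices to bound $\int_{\R^n}Guv$ for $u,v\in C_0^\infty(2B)$, with $H^{3/2}(\R^n)$ and $H^{1/2}(\R^n)$ in place of $H^2(\Omega)$ and $H^1(\Omega)$. For $1<r<\infty$,
\begin{equation}\label{est.pair}
\Big|\int Guv\Big|\le\sum_{|i-j|\le1}\norm{\Delta_jG}_{L^r}\norm{\Delta_i(uv)}_{L^{r'}}.
\end{equation}
Since $N\ge n$ and $N\ge3$, the space $H^s(\R^n)$ embeds in $L^{2N/(N-2s)}_{\rm loc}$ for $0\le s<\frac32$. So, for functions supported in a fixed ball,
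\begin{equation}\label{est.prod}
\norm{w_1w_2}_{L^{r'}}\le C\norm{w_1}_{H^{s_1}}\norm{w_2}_{H^{s_2}}\quad\text{if }s_1,s_2\in[0,\tfrac32),\ s_1+s_2=\frac Nr.
\end{equation}
Let $D_hw=w(\cdot+h)-w$. We use the Leibniz rule for $D_h$ and two standard facts, valid for $0<\tau<1$. First, $\norm{D_hw}_{H^{s-\tau}}\le C|h|^\tau\norm w_{H^s}$. Second,
\[
\norm{\Delta_jw}_{L^{r'}}\le C2^{-j\tau}\Big(\norm w_{L^{r'}}+\sup_{0<|h|\le1}|h|^{-\tau}\norm{D_hw}_{L^{r'}}\Big).
\]

To prove \eqref{est.22}, write $N/p=2-2\tau$ with $0<\tau\le\frac12$. By \eqref{est.prod} with $r=p$ and $(s_1,s_2)=(\frac12-\tau,\frac32-\tau)$,
\[
\norm{D_h(v\nabla u)}_{L^{p'}}\le C|h|^\tau\norm u_{H^{3/2}}\norm v_{H^{3/2}},\qquad|h|\le1.
\]
The same holds for $u\nabla v$, and \eqref{est.prod} also controls $\norm{uv}_{W^{1,p'}}$. Hence
\[
\norm{\Delta_j(uv)}_{L^{p'}}\le C2^{-j(1+\tau)}\norm u_{H^{3/2}}\norm v_{H^{3/2}}.
\]
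As $\norm{\Delta_jG}_{L^p}\le\delta2^j$, the series \eqref{est.pair} with $r=p$ gives \eqref{est.22}.

To prove \eqref{est.21}, take $r=N$. By \eqref{est.prod},
\begin{align*}
\norm{D_h(uv)}_{L^{N'}}&\le C\norm{D_hu}_{H^{1/2}}\norm v_{H^{1/2}}+C\norm u_{H^1}\norm{D_hv}_{L^2}\\
&\le C|h|^{1/2}\norm u_{H^1}\norm v_{H^{1/2}},
\end{align*}
and so $\norm{\Delta_j(uv)}_{L^{N'}}\le C2^{-j/2}\norm u_{H^1}\norm v_{H^{1/2}}$. Since $G$ is bounded and supported in $B$,
\[
\norm{\Delta_jG}_{L^N}\le\norm{\Delta_jG}_{L^p}^{p/N}\norm{\Delta_jG}_{L^\infty}^{1-p/N}\le C\min\{1,\delta2^j\}^{p/N}.
\]
Because $p/N>\frac12$, we have $\sum_j2^{-j/2}\min\{1,\delta2^j\}^{p/N}\le C\delta^{1/2}$. This gives \eqref{est.21}.
\end{proof}

Next we recall the interior part of the argument. Let $\chi\in H^1(\T^d)$ be the matrix of correctors, so that $A+A\nabla\chi$ is divergence free with mean $\widehat A$. Put $\Omega_t=\{x\in\Omega:\dist(x,\partial\Omega)<t\}$. Let $\eta_\e$ be a cut-off function that vanishes in $\Omega_{2\e}$ and outside $\Omega$, equals $1$ in $\Omega\setminus\Omega_{3\e}$, and satisfies $|\nabla\eta_\e|\le C/\e$. Let $S_\e$ be convolution with a standard mollifier supported in $B(0,\e)$. Define
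\[
\cK_\e u=\e\chi(x/\e)S_\e(\eta_\e\nabla u),\qquad
|\varphi|_\e=\norm{\nabla\varphi}_{L^2(\Omega)}+\e^{-1/2}\norm{\nabla\varphi}_{L^2(\Omega_{4\e})}.
\]
Note that $\cK_\e u$ vanishes near $\partial\Omega$. The following lemma is known; see \cite{SZ17} and \cite[Chapter 3]{ShenBook}.

\begin{lemma}\label{lem.int}
For $u\in H^2(\Omega;\R^m)$ and $\varphi\in H^1(\Omega;\R^m)$,
\begin{gather}
\Big|\int_\Omega\big(A(x/\e)\nabla(u+\cK_\e u)-\widehat A\nabla u\big)\cdot\nabla\varphi\Big|\le C\e\norm u_{H^2(\Omega)}|\varphi|_\e,\label{est.int}\\
\e^{-1}\norm{\cK_\e u}_{L^2(\Omega)}+|u+\cK_\e u|_\e\le C\norm u_{H^2(\Omega)}.\label{est.K}
\end{gather}
\end{lemma}

\begin{proof}
Let $U=S_\e(\eta_\e\nabla u)$. There is a flux corrector $Y_{kij}\in H^1(\T^d)$, skew in $k$ and $i$, with $\partial_kY_{kij}=(A+A\nabla\chi-\widehat A)_{ij}$. One integration by parts bounds the left-hand side of \eqref{est.int} by
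\[
C\int_\Omega\Big(|\nabla u-U|+\e\big(|\chi|+|Y|\big)(x/\e)\,|\nabla U|\Big)|\nabla\varphi|.
\]
We use the following standard inequalities, in which $h$ is periodic:
\begin{gather*}
\norm{h(\cdot/\e)S_\e v}_{L^2(\R^d)}\le C\norm h_{L^2(\T^d)}\norm v_{L^2(\R^d)},\\
\norm{v-S_\e v}_{L^2(\R^d)}\le C\e\norm{\nabla v}_{L^2(\R^d)},\qquad
\norm{\nabla u}_{L^2(\Omega_{5\e})}\le C\e^{1/2}\norm u_{H^2(\Omega)}.
\end{gather*}
They show that the first factor in the integrand has $L^2$ norm at most $C\e^{1/2}\norm u_{H^2}$ on $\Omega_{4\e}$, and at most $C\e\norm u_{H^2}$ on $\Omega\setminus\Omega_{4\e}$. This proves \eqref{est.int}. Since $\nabla\cK_\e u=(\nabla\chi)(x/\e)U+\e\chi(x/\e)\nabla U$, the same inequalities give \eqref{est.K}.
\end{proof}

\begin{theorem}\label{thm.reduction}
Assume \eqref{cond.ell} and \eqref{cond.per}. Suppose that $\delta\ge\e$, and that $[T_\e f]_p\le\delta$ in each chart for every entry $f$ of $b-\bar b$. Let $w_\e=u_\e-u_0-\cK_\e u_0$. Then
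\[
\norm{w_\e}_{H^1(\Omega)}\le C\delta^{1/2}\norm{u_0}_{H^2(\Omega)},\qquad
\norm{u_\e-u_0}_{L^2(\Omega)}\le C\delta\norm{u_0}_{H^2(\Omega)}.
\]
\end{theorem}

\begin{proof}
Normalize $\norm{u_0}_{H^2}=1$. For $\varphi\in H^1(\Omega;\R^m)$,
\begin{equation}\label{eq.w}
\begin{aligned}
\cB_\e(w_\e,\varphi)={}&-\int_\Omega\big(A(x/\e)\nabla(u_0+\cK_\e u_0)-\widehat A\nabla u_0\big)\cdot\nabla\varphi\\
&-\int_{\partial\Omega}\big(b(x/\e)-\bar b\big)u_0\cdot\varphi.
\end{aligned}
\end{equation}
By \eqref{est.int} and \eqref{est.21}, this is at most $C\delta^{1/2}\norm\varphi_{H^1}$ in modulus. Taking $\varphi=w_\e$ gives the first estimate.

Let $\norm G_{L^2(\Omega)}=1$. Let $h_\e$ and $h_0$ solve the adjoint problems
\[
\cB_\e(\varphi,h_\e)=\cB_0(\varphi,h_0)=\int_\Omega G\cdot\varphi\qquad\text{for all }\varphi\in H^1(\Omega;\R^m).
\]
Since $\cB_0$ is coercive with constant coefficients and $\Omega$ is $C^{1,1}$, we have $\norm{h_0}_{H^2}\le C$; see \cite[Theorem 4.18]{McLean}. Let $\cK_\e^*$ be defined like $\cK_\e$, with the correctors of $A^*$, and put $\varphi_\e=h_0+\cK_\e^*h_0$. The homogenized matrix of $A^*$ is $(\widehat A)^*$. So the first estimate, applied to $(A^*,b^*)$, gives $\norm{h_\e-\varphi_\e}_{H^1}\le C\delta^{1/2}$. Now
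\[
\int_\Omega w_\e\cdot G=\cB_\e(w_\e,h_\e-\varphi_\e)+\cB_\e(w_\e,\varphi_\e).
\]
The first term is bounded by $C\delta^{1/2}\cdot\delta^{1/2}$. For the second we use \eqref{eq.w}. We have $|\varphi_\e|_\e\le C$ by \eqref{est.K}, and $\varphi_\e=h_0$ on $\partial\Omega$. Thus \eqref{est.int} and \eqref{est.22} bound this term by $C(\e+\delta)$. It follows that $\norm{w_\e}_{L^2}\le C\delta$. Since $\norm{\cK_\e u_0}_{L^2}\le C\e$, the second estimate is proved.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.convex} and \ref{thm.general}]
Apply Theorem \ref{thm.reduction}. For Theorem \ref{thm.convex}, take $p=p_0$ and $\delta=C\rho_\alpha(\e)$, as Theorem \ref{thm.equi} allows. For Theorem \ref{thm.general}, take $p=p_1$ and $\delta=C\e^\kappa$, using Corollary \ref{cor.rot} for $\Omega_0$.
\end{proof}

In particular, whenever we obtain \eqref{est.goal}, we also obtain $\norm{w_\e}_{H^1(\Omega)}\le C\e^{1/2}\norm{u_0}_{H^2(\Omega)}$. For $d\ge4$ this improves \cite[Theorem 5.2]{GZ}.

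\begin{remark}
Let $\Omega$ be smooth and strictly convex, and let $f$ be smooth with mean zero. The auxiliary function $v_\e$ of \cite{GZ} solves $\mathrm{div}(\widehat A\nabla v_\e)=0$, has conormal derivative $f(x/\e)$ minus a constant, and satisfies $\int_{\partial\Omega}v_\e=0$. It is asked there whether the bounds $\e^{7/8-\sigma}$, $\e$ and $\e^{5/4}|\ln\e|^{1/2}$ for $\norm{v_\e}_{L^2(\Omega)}$, in dimensions $3$, $4$ and $d\ge5$, are optimal. They are not.

Indeed, duality with the $H^2$ estimate for the Neumann problem bounds $\norm{v_\e}_{L^2(\Omega)}$ by $C\sum_{\text{charts}}\norm{T_\e f}_{H^{-3/2}(\R^n)}$. By \eqref{est.FT} and $\norm{T_\e f}_{L^2}\le C$,
\[
\norm{T_\e f}_{H^{-3/2}}^2\le C\e^n\int_{|\xi|\le1/(2\e)}(1+|\xi|)^{-3}d\xi+C\e^3.
\]
So the three bounds improve to $\e$, $\e^{3/2}|\ln\e|^{1/2}$ and $\e^{3/2}$.
\end{remark}

\section{Optimality of the Rates}

This section contains the proof of Theorem \ref{thm.sharp}. Thus $\Omega$ is the unit ball and $b=1+f$, where $f$ is continuous with mean zero and $|f|\le\frac12$. Put
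\[
\ell_\e(f)=\int_{\partial\Omega}f(x/\e)\,d\sigma.
\]
The function $w=u_\e-1$ is harmonic and satisfies
\begin{equation}\label{eq.ball}
\cB_\e(w,\varphi)=-\int_{\partial\Omega}f(x/\e)\varphi\qquad\text{for all }\varphi\in H^1(\Omega).
\end{equation}
Take $\varphi=1$ and $\varphi=w$, and use the mean value property. This gives
\begin{equation}\label{eq.identity}
d\int_\Omega w=\int_{\partial\Omega}w=\cB_\e(w,w)-\ell_\e(f).
\end{equation}
The nonnegative term $\cB_\e(w,w)$ will account for the rate $\e$, and the linear term for the slower rates. We also recall that the surface measure of the unit sphere satisfies
\begin{equation}\label{eq.Bessel}
\widehat\sigma(\xi)=2|\xi|^{-n/2}\cos\big(2\pi|\xi|-n\pi/4\big)+O(|\xi|^{-n/2-1}),\qquad|\xi|\ge1.
\end{equation}
This is the usual asymptotic formula for Bessel functions; see \cite[Chapter VIII]{Stein}.

The logarithm in \eqref{def.rho} requires a counting lemma.

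\begin{lemma}\label{lem.count}
Let $d=2$ or $3$, and $K\ge2$. There are at most $CK^{2d}$ quadruples $k_1,\dots,k_4\in\Z^d$ with $0<|k_i|\le K$ such that $\sum k_i=0$ and $\sum\pm|k_i|=0$ for some choice of signs.
\end{lemma}

\begin{proof}
Write $|k_i|=j_i\sqrt{Q_i}$ with $j_i$ an integer and $Q_i$ squarefree. Square roots of distinct squarefree integers are linearly independent over $\mathbb Q$. So, after a permutation, either (a) $|k_1|=|k_2|$ and $|k_3|=|k_4|$, or (b) all $Q_i$ equal a single $Q$. Put $v=k_1+k_2=-k_3-k_4$. There are $O(K^{2d})$ quadruples with $v=0$, so we assume $v\ne0$.

In case (a), $2k_1\cdot v=|v|^2=-2k_3\cdot v$. Let $v^*$ be the primitive lattice vector in the direction of $v$. Then $k_1$ and $k_3$ lie in prescribed cosets of $\Z^d\cap v^\perp$. This lattice has rank $d-1\le2$ and covolume $|v^*|\le2K$, and its nonzero vectors have length at least one. Hence each coset has at most $CK^{d-1}/|v^*|$ points of length at most $K$. Each $v^*$ arises from at most $2K/|v^*|$ vectors $v$. The total is at most
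\[
CK^{2d-1}\sum_{0<|v^*|\le2K}|v^*|^{-3}\le CK^{2d-1}\ln K.
\]

In case (b), $j_4$ is determined by $j_1,j_2,j_3$ and the signs. So there are at most $C\sum_Q(K/\sqrt Q)^3\le CK^3$ choices for the four lengths. By the divisor bound for sums of two squares, there are then at most $CK^{d-2+1/6}$ choices for each of $k_1$ and $k_2$. The point $k_3$ lies on two prescribed spheres, with distinct centers $0$ and $-v$. Their intersection has at most two points or is a circle, and a circle projects injectively onto an ellipse in some coordinate plane. By Jarn\'ik's theorem \cite{Jarnik}, a closed strictly convex plane curve of length $O(K)$ contains $O(K^{2/3})$ lattice points. The total is at most $CK^{3+2(d-2)+\frac13+\frac23}=CK^{2d}$.
\end{proof}

Let $\norm{\ell_\e}_\alpha$ be the norm of $\ell_\e$ on the Banach space of real functions in $C^{0,\alpha}(\T^d)$ with mean zero.

\begin{lemma}\label{lem.lower}
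Let $0<\alpha\le1$. Each of the following holds, with some $c>0$, along a sequence $\e\to0$:

(a) $\norm{\ell_\e}_\alpha\ge c\e^{n/2}$;

(b) $\norm{\ell_\e}_\alpha\ge c\e^{n\alpha}$;

(c) $\norm{\ell_\e}_{1/2}\ge c\e^{n/2}|\ln\e|$, provided $d\le3$.
\end{lemma}

\begin{proof}
(a) Take $f=\cos(2\pi y_1)$ and use \eqref{eq.Bessel}.

(b) Let $h(y)=\dist(y,\e^{-1}\partial\Omega+\Z^d)^\alpha$. Its $C^{0,\alpha}$ norm is bounded independently of $\e$. For $t\le1$, the set $\{h<t^\alpha\}\subset\T^d$ is the image of a spherical shell of volume at most $Ct\e^{-n}$. Taking $t=c\e^n$ with $c$ small gives $\bar h\ge c\e^{n\alpha}$. Since $h(x/\e)=0$ on $\partial\Omega$, we have $\ell_\e(\bar h-h)=|\partial\Omega|\,\bar h$.

(c) Put $\lambda=1/\e$ and $\beta(\xi)=\theta(\xi)-\theta(2\xi)$. For dyadic $K$ define the real function
\[
Z_K(\lambda,y)=\sum_{k\in\Z^d}\beta(k/K)\,\widehat\sigma(\lambda k)\,e^{2\pi ik\cdot y}.
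\]
Let $f_K=(\Pi_K-\Pi_{K/2})\operatorname{sgn}Z_K(\lambda,\cdot)$. Then $f_K$ has mean zero, $|f_K|\le C$, $|\nabla f_K|\le CK$, and $\ell_\e(f_K)=\norm{Z_K(\lambda,\cdot)}_{L^1}$. Any finite dyadic sum $\sum K^{-1/2}f_K$ has $C^{0,1/2}$ norm at most $C$. Therefore
\begin{equation}\label{est.dual}
\norm{\ell_\e}_{1/2}\ge c\sum_KK^{-1/2}\norm{Z_K(\lambda,\cdot)}_{L^1(\T^d)}.
\end{equation}

Let $\Lambda$ be large, and let $\mathbb E$ denote the average over $(\lambda,y)\in[\Lambda,2\Lambda]\times\T^d$. Consider $K_1\le K\le\Lambda^{1/20}$, where $K_1$ is a large constant. By \eqref{eq.Bessel}, $(\lambda K)^{n/2}Z_K=Y_K+O(K^{d-1}/\Lambda)$, where
\[
Y_K=\sum_kc_k\cos\big(2\pi\lambda|k|-n\pi/4\big)e^{2\pi ik\cdot y},\qquad c_k=2\beta(k/K)(K/|k|)^{n/2}.
\]
Parseval's identity gives $\mathbb E\,Y_K^2\ge cK^d$. Expanding the fourth power gives
\[
\mathbb E\,Y_K^4\le C\sum_{\substack{k_1+\dots+k_4=0\\0<|k_i|\le2K}}\ \sum_{\text{signs}}\Big(1+\Lambda\Big|\sum_i\pm|k_i|\Big|\Big)^{-1}.
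\]
The number $\sum\pm|k_i|$ is an algebraic integer of degree at most $16$, and its conjugates have modulus at most $8K$. If it is not zero, its modulus is therefore at least $(8K)^{-15}$. Such terms contribute at most $CK^{3d+15}/\Lambda\le CK^{2d}$. The other terms contribute at most $CK^{2d}$, by Lemma \ref{lem.count}. H\"older's inequality now gives
\[
\mathbb E|Y_K|\ge(\mathbb E\,Y_K^2)^{3/2}(\mathbb E\,Y_K^4)^{-1/2}\ge cK^{d/2}.
\]
Hence $\mathbb E|Z_K|\ge c\Lambda^{-n/2}K^{1/2}$ for at least $c\ln\Lambda$ dyadic values of $K$. Averaging \eqref{est.dual} in $\lambda$, we find $\lambda\in[\Lambda,2\Lambda]$ for which (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
(i) The function $f=\frac12\sin(2\pi y_1)$ is odd, so $\ell_\e(f)=0$. Let
\[
\varphi(x)=f(x/\e)\max\Big\{0,\,1-\frac{1-|x|}\e\Big\}.
\]
Then $\cB_\e(\varphi,\varphi)\le C/\e$. By \eqref{eq.ball} and \eqref{eq.Bessel},
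\[
|\cB_\e(w,\varphi)|=\int_{\partial\Omega}f(x/\e)^2\,d\sigma\to\tfrac18|\partial\Omega|\qquad\text{as }\e\to0.
\]
Here $\cB_\e$ is an inner product, so the Cauchy--Schwarz inequality gives $\cB_\e(w,w)\ge c\e$ for small $\e$. The claim follows from \eqref{eq.identity}.

(ii) If $\rho_\alpha(\e)=\e$, use (i). In every other case, Lemma \ref{lem.lower} gives a sequence $\e_i\to0$ with $\norm{\ell_{\e_i}}_\alpha\ge c\rho_\alpha(\e_i)$. Thus $\norm{\ell_{\e_i}}_\alpha/\gamma(\e_i)\to\infty$. By the uniform boundedness principle, $\ell_{\e_i}(f)/\gamma(\e_i)$ is unbounded for some $f\in C^{0,\alpha}(\T^d)$ with mean zero. After multiplying $f$ by a nonzero constant, we may assume that $|f|\le\frac12$ and that this sequence is unbounded below. By \eqref{eq.identity}, $C\norm w_{L^2(\Omega)}\ge-\ell_\e(f)$, and the proof is complete.
\end{proof}

\begin{remark}
The test function in (i), together with $u=1$, shows that the factor $\e^{1/2}$ obtained from \eqref{est.21} is best possible. In particular, the exponent $\frac23-\sigma$ stated for $d=3$ in \cite[Lemma 5.1(ii)]{GZ} has to be replaced by $\frac12$. This does not affect the main theorem of that paper.
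\end{remark}

\end{document}
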